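\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tC}{\widetilde{\mathrm{Cov}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\plim}{\xrightarrow{\mathcal P}}
\newcommand{\dlim}{\xrightarrow{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Empirical likelihood inference in structural VARMA models without power moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

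\begin{abstract}
We study confidence regions and tests for structural vector ARMA models driven by independent shocks with unknown distributions. The model may be noncausal and noninvertible. The shocks need a logarithmic moment, but no density, no symmetry and no moment of positive order. Using two-sided self-weights, we prove that $p+1$ randomly drawn bounded moment conditions almost surely determine an identifiable $p$-dimensional parameter globally. The corresponding empirical likelihood estimator is $\sqrt n$-consistent and asymptotically normal, and likelihood ratio statistics for smooth restrictions have chi-square limits. The same criterion gives a specification test that is consistent against all stationary ergodic alternatives with a logarithmic moment. If the shocks have finite variance and Fisher information, the asymptotic covariance approaches the inverse of the efficient information as conditions are added.
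\end{abstract}

\section{Introduction}

Second order properties of a vector time series determine neither the position of the roots of its lag polynomials nor the immediate effects of its shocks. Both can be recovered if the shocks are independent and non-Gaussian, and a large literature has developed from this observation [see Lii and Rosenblatt (1982), Comon (1994) and Chan, Ho and Tong (2006)]. Likelihood methods were investigated by Breidt et al.\ (1991), Lanne, Meitz and Saikkonen (2017), Funovits (2019) and Gouri\'eroux, Monfort and Renne (2020). For possibly noncausal and noninvertible vector models with unspecified shock distributions, Velasco (2020) obtained asymptotically normal estimators from non-vanishing cumulants of order three or four. Velasco (2022) used characteristic functions of the residuals to obtain efficient estimators in scalar models.

Many applications, such as bubbles and disasters, involve shocks with infinite variance [see Gouri\'eroux and Zako\"ian (2017) and Davis and Ng (2022)]. Much less is known in this case. Andrews, Calder and Davis (2009) and Goto and Bernard (2026) work with parametric families of distributions. In the static model, the estimator of Chen and Bickel (2005) is consistent without moments, but its $\sqrt n$ rate is proved under finite variances. Davis and Ng (2022) consider a causal structural VAR in which one shock has tail index in $(1,2)$ and loadings that shrink with the sample size. They establish consistency, but find non-pivotal limits which make confidence intervals intractable. The estimator of Gouri\'eroux and Jasiak (2021) can be applied to bounded transformations of the residuals. Global identification by the chosen transformations and the rank condition are then assumptions. To our knowledge it has remained open how to obtain asymptotically exact inference on a coefficient or an impulse response of a structural VARMA model when the shock distributions and their tails are unknown.

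The present paper solves this problem under a logarithmic moment condition. Already for a scalar ARMA model with a non-trivial autoregressive part, this condition is necessary for a stationary solution to exist [see Brockwell and Lindner (2010)]. Global identification by our moment conditions, the rank condition and the nonsingularity of the covariance matrix are all proved.

Our starting point is the device that Akashi, Dette and Liu (2016) used to detect change points in causal autoregressions. They multiply a bounded score of the current residual by an instrument that is self-weighted in the sense of Ling (2005) and Pan, Wang and Yao (2007), and they remove the unknown quantities from the limit by empirical likelihood. In a noncausal model, past observations are not independent of the current shock, and a small error in the parameter brings future shocks into the residual. We therefore build the weight and the instruments from the whole two-sided sequence of residuals. A weight of product form preserves independence, as in the Gaussian damping of Anderson et al.\ (2015) for static component analysis. It also makes the moment functions analytic in the parameter, however heavy the tails are. This allows us to reduce independence to finitely many equations, by genericity arguments in the spirit of Bierens (1990) and Sontag (2002).

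Section \ref{s2} describes the model and the statistic, and Section \ref{s3} states the main results. In Section \ref{s4} we check the assumptions for the usual parametrizations. All proofs can be found in Section \ref{s5}.

\section{Inference using two-sided self-weights}\label{s2}

We write $|\cdot|$ for the Euclidean norm, a prime for transposition, $I$ for the identity and $\Phi$ for the standard normal distribution function. The symbols $\plim$ and $\dlim$ stand for convergence in probability and in law.

Let $y_1,\dots,y_n\in\R^d$ be observations from the model
\begin{equation}\label{model}
A(L;\theta_0)y_t=M(L;\theta_0)e_t .
\end{equation}
Here $L$ is the lag operator, and $A(z;\theta)$ and $M(z;\theta)$ are real $d\times d$ matrix polynomials of bounded degree, indexed by $\theta\in\Theta\subset\R^p$. The shocks $e_t=(e_{t,1},\dots,e_{t,d})'$ are i.i.d.\ with independent components. They are not centred, so no intercept is needed. We fix $r\in(0,1)$ such that
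\begin{equation}\label{ann}
\det A(z;\theta)\det M(z;\theta)\ne0\qquad(r\le|z|\le1/r,\ \theta\in\Theta),
\end{equation}
and we expand $\Pi(z;\theta):=M(z;\theta)^{-1}A(z;\theta)=\sum_{j\in\Z}\Pi_j(\theta)z^j$ on this annulus. The set $\Theta$ need not be connected, and the number of roots inside the unit circle may vary over $\Theta$.

Let $\K=\Z\times\{1,\dots,d\}$. We abbreviate the index $(0,a)$ to $a$. For $k=(j,a)$ put $\lambda_k=r^{2|j|}$, and define the Hilbert space
\[
H=\Big\{x\in\R^{\K}:\ \|x\|^2:=\sum_k\lambda_kx_k^2<\infty\Big\}.
\]
The operators $L$ and $L^{-1}$ have norm $1/r$ on $H$. Hence a rational matrix function $R(z)=\sum_jR_jz^j$ without poles in the annulus defines a bounded operator $R$ on $H$, with entries $R_{(j,a),(j',a')}=(R_{j-j'})_{aa'}$. In particular $\Pi(\theta)$ is bounded and invertible. The data and the residuals, seen from time $t$, are
\[
Y_t=(y_{t+j})_{j\in\Z},\qquad \xi_t(\theta)=\Pi(\theta)Y_t .
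\]

For $\omega=(u,\varphi,s)\in\cS:=\R\times\R^d\times H$ we define a self-weight, scores and instruments by
\[
w(x)=e^{-\|x\|^2/2},\qquad f_a(x)=\Phi(u-x_a),\qquad
h_a(x)=\cos\Big(\varphi_a+\sum_{k\ne a}\lambda_ks_kx_k\Big).
\]
The self-weighted moment function is
\begin{equation}\label{g}
g(x;\omega,\alpha,\beta)=w(x)\sum_{a=1}^d\{f_a(x)-\alpha_a\}\{h_a(x)-\beta_a\}.
\end{equation}
Let $\tE_\theta$ and $\tC_\theta$ denote expectation and covariance under the law of $\xi_0(\theta)$ reweighted by $w/\E w(\xi_0(\theta))$. We put $\alpha_a(\theta)=\tE_\theta f_a$, $\beta_a(\theta)=\tE_\theta h_a$ and
\begin{equation}\label{Psi}
\Psi(\theta,\omega)=\E g(\xi_0(\theta);\omega,\alpha(\theta),\beta(\theta))
=\E w(\xi_0(\theta))\sum_a\tC_\theta(f_a,h_a).
\end{equation}
The weight is a product over the coordinates, and $f_a$ and $h_a$ depend on different coordinates. Therefore $\Psi(\theta_0,\omega)=0$ for every $\omega$.

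The \emph{design} $\omega_1,\dots,\omega_m$ is drawn once, independently of the data, with all coordinates independent and standard normal. These points lie in $\cS$ almost surely. We write $\Psi(\theta)=(\Psi(\theta,\omega_\nu))_{\nu\le m}$.

To obtain sample versions, let $\hat e_t(\theta)=\sum_{j=1}^n\Pi_{t-j}(\theta)y_j$ for $1\le t\le n$ and $\hat e_t(\theta)=0$ otherwise, and put $\hat\xi_t(\theta)=(\hat e_{t+j}(\theta))_{j\in\Z}$. For each design point let $\hat\alpha_a(\theta)$ and $\hat\beta_a(\theta)$ be the averages of $f_a(\hat\xi_t(\theta))$ and $h_a(\hat\xi_t(\theta))$ over $t=1,\dots,n$, with weights proportional to $w(\hat\xi_t(\theta))$. Substituting these quantities in \eqref{g} gives a vector $\hat g_t(\theta)\in\R^m$.

These vectors are serially correlated, so we use blocks as in Kitamura (1997). After discarding fewer than $b$ observations we may suppose that $n=Nb$. Let $T_q(\theta)$ be the mean of $\hat g_t(\theta)$ over $(q-1)b<t\le qb$. The empirical likelihood ratio statistic is
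\begin{align}
\ell_n(\theta)&=-2\log\sup\Big\{\prod_{q=1}^NN\pi_q:\ \pi_q\ge0,\ \sum_q\pi_q=1,\ \sum_q\pi_qT_q(\theta)=0\Big\}\notag\\
&=2\sup_{\eta\in\R^m}\sum_{q=1}^N\log\{1+\eta'T_q(\theta)\},\label{dual}
\end{align}
where $\sup\emptyset=0$ and $\log x=-\infty$ for $x\le0$. The second line is the usual convex dual [see Owen (2001)]. It shows that $\ell_n$ is lower semicontinuous. Our estimator $\hat\theta_n$ is any measurable minimizer of $\ell_n$ over $\Theta$.

\begin{remark}
The moment function of Akashi, Dette and Liu (2016) is the product of $\frac12-\mathbb I(e_t\le0)$, a self-weight and an instrument. In \eqref{g} the indicator is smoothed and its centre is estimated. For this reason we need no condition on a density or a median.
\end{remark}

\section{Main results}\label{s3}

\begin{assumption}\label{a1}
The set $\Theta$ is compact, the coefficients of $A$ and $M$ are real analytic on a neighbourhood of $\Theta$, and \eqref{ann} holds.
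\end{assumption}

By compactness, a suitable $r$ exists as soon as there are no roots on the unit circle.

\begin{assumption}\label{a2}
(i) The $e_t$ are i.i.d., their components are independent and non-degenerate, and $\E\log^+|e_t|<\infty$.
(ii) $\theta_0$ is an interior point of $\Theta$, and $y_t=\Pi(L;\theta_0)^{-1}e_t$ is the stationary solution of \eqref{model}.
\end{assumption}

The parametrization has to exclude rescaling, relabelling and redating of shocks, as well as rotations of Gaussian shocks. Let $D$ be the diagonal matrix whose $a$th entry is the variance of $e_{t,a}$ if this shock is Gaussian, and zero otherwise. We call a filter $R(z)$ \emph{trivial} if
\begin{itemize}
\item[(a)] each column belonging to a non-Gaussian shock has exactly one non-zero entry, of the form $cz^j$ with $j\in\Z$, and
\item[(b)] $R(z)DR(1/z)'$ is constant and diagonal.
\end{itemize}
We call $B(z)$ \emph{infinitesimally trivial} if it satisfies the linearization of these conditions at $R=I$, that is, if
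\begin{itemize}
\item[(a$'$)] the $a$th column is a constant multiple of the $a$th unit vector whenever $e_{t,a}$ is non-Gaussian, and
\item[(b$'$)] $B(z)D+DB(1/z)'$ is constant and diagonal.
\end{itemize}

\begin{assumption}\label{a3}
(i) For $\theta\in\Theta\setminus\{\theta_0\}$ the filter $\Pi(z;\theta)\Pi(z;\theta_0)^{-1}$ is not trivial.
(ii) For $v\in\R^p\setminus\{0\}$ the filter $B^v(z):=\partial_v\Pi(z;\theta_0)\Pi(z;\theta_0)^{-1}$ is not infinitesimally trivial. Here $\partial_v$ is the derivative with respect to $\theta$ in the direction $v$.
\end{assumption}

Part (i) is necessary for $\theta_0$ to be identifiable at all (see Lemma \ref{lDS}). Both parts hold under the standard normalizations (see Section \ref{s4}).

\begin{assumption}\label{a4}
The number $m\ge p+1$ is fixed, $b\to\infty$ and $b=o(\sqrt n)$.
\end{assumption}

Let $g_t\in\R^m$ have the entries $g(\xi_t(\theta_0);\omega_\nu,\alpha(\theta_0),\beta(\theta_0))$, and define
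\[
J=\frac{\partial\Psi(\theta_0)}{\partial\theta'},\qquad \Omega=\sum_{t\in\Z}\E[g_0g_t'] .
\]
These matrices exist by Lemmas \ref{lsm} and \ref{lD}. The first theorem establishes the conditions that are usually assumed in moment-based inference.

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a4}, for almost every design, $\theta_0$ is the only zero of $\Psi$ in $\Theta$, the matrix $J$ has rank $p$, and $\Omega$ is positive definite.
\end{theorem}

Consequently the limit theory of Qin and Lawless (1994) carries over to model \eqref{model}.

\begin{theorem}\label{t2}
Under Assumptions \ref{a1}--\ref{a4}, for almost every design,
\[
\sqrt n(\hat\theta_n-\theta_0)\dlim\mathcal N\big(0,(J'\Omega^{-1}J)^{-1}\big),\qquad
\ell_n(\hat\theta_n)\dlim\chi^2_{m-p}.
\]
Moreover, let $\kappa:\Theta\to\R^{p_0}$ be continuous, and continuously differentiable near $\theta_0$ with a derivative of rank $p_0$. Then
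\begin{equation}\label{wilks}
\inf\{\ell_n(\theta):\theta\in\Theta,\ \kappa(\theta)=\kappa(\theta_0)\}-\ell_n(\hat\theta_n)\dlim\chi^2_{p_0}.
\end{equation}
\end{theorem}

Inverting \eqref{wilks} gives confidence regions for $\kappa(\theta_0)$ with asymptotically exact level. No density or tail index has to be estimated. The model itself is rejected if $\ell_n(\hat\theta_n)$ exceeds a quantile of $\chi^2_{m-p}$. Although this test uses a fixed number of conditions, it is consistent against general alternatives.

\begin{theorem}\label{t3}
Let Assumptions \ref{a1} and \ref{a4} hold, and let $(y_t)$ be stationary and ergodic with $\E\log^+|y_t|<\infty$. Suppose that there is no $\theta\in\Theta$ for which the coordinates of $\xi_0(\theta)$ are independent. Then $\ell_n(\hat\theta_n)\plim\infty$ for almost every design.
\end{theorem}

Finally we consider the cost of self-weighting in the regular case. Suppose that each shock has finite variance $\sigma_a^2$ and an absolutely continuous density with finite Fisher information $\iota_a$ for location. With $\sigma_{(j,a)}=\sigma_a$, define the symmetric matrix $\mathcal I$ by
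\begin{equation}\label{info}
v'\mathcal Iv=\sum_{a=1}^d\ \sum_{k\in\K\setminus\{a\}}\big\{\iota_a\sigma_k^2(B^v_{ak})^2+B^v_{ak}B^v_{ka}\big\}.
\end{equation}
This is the efficient information, in the following sense. It is the long run covariance of the likelihood score after removal of the terms that involve a single shock, which are confounded with the unknown densities.

\begin{theorem}\label{t4}
Suppose that these conditions and Assumptions \ref{a1}--\ref{a3} hold. For almost every infinite design $\omega_1,\omega_2,\dots$, the matrix $J'\Omega^{-1}J$ formed from the first $m$ points increases to $\mathcal I$ as $m\to\infty$.
\end{theorem}

\begin{remark}
The limits hold for each fixed data generating process, and the exceptional null set of designs may depend on this process. By Fubini's theorem the chi-square limits also hold unconditionally. We do not claim uniformity near Gaussian distributions, where identification can fail. Nor do we claim efficiency under infinite variance, where faster rates are possible in parametric models [see Andrews, Calder and Davis (2009)].
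\end{remark}

\section{Standard parametrizations}\label{s4}

In this section $\theta$ is the vector of free coefficients of $A$ and $M$. We impose the following familiar conditions.
\begin{itemize}
\item[(N1)] For all $\theta\in\Theta$, $A(0;\theta)=I$ and $M(0;\theta)$ is invertible with unit diagonal. The matrix $M(0;\theta)^{-1}M(0;\theta_0)$ is a scaled permutation matrix only if it is diagonal.
\item[(N2)] If $\theta\in\Theta$ and $\Pi(\cdot\,;\theta)=\Pi(\cdot\,;\theta_0)$, then $\theta=\theta_0$.
\item[(N3)] Either no shock is Gaussian, or exactly one is Gaussian and $\det A\det M$ has no zero in $|z|\le1$ for any $\theta\in\Theta$.
\end{itemize}
Condition (N1) fixes the scales and the order of the shocks. Its last part holds, for instance, if all off-diagonal entries of $M(0;\theta)$ have modulus less than one. Condition (N2) is the classical requirement that the transfer function determines the coefficients. It is automatic for a structural VAR. For a scalar ARMA model it holds if the true polynomials are coprime and have the stated degrees.

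\begin{corollary}\label{c1}
In Theorems \ref{t1}, \ref{t2} and \ref{t4}, Assumption \ref{a3} can be replaced by (N1)--(N3).
\end{corollary}

As an illustration, consider a trivariate model with roots on both sides of the unit circle. Let the first shock be Cauchy, and let the second satisfy $\mathbb P(|e_{t,2}|>x)\sim(\log x)^{-2}$, so that it has no power moment. Let the third take the values $0,\pm\sqrt3$ with probabilities $\frac23,\frac16,\frac16$, so that it has no density and its third and fourth cumulants vanish. Each of these shocks violates the assumptions of methods based on third or fourth cumulants. Nevertheless \eqref{wilks} gives an asymptotically exact confidence set for every impulse response whose gradient at $\theta_0$ is non-zero. The choice of $m$ and $b$ in finite samples is not studied here.

\section{Proofs}\label{s5}

The letter $C$ denotes constants that may depend on the design, and $\|\cdot\|_2$ is the $L^2$ norm. Let $U\supset\Theta$ be an open set on which the coefficients are analytic and \eqref{ann} holds. A stationary sequence with a logarithmic moment lies in $H$ almost surely, by the Borel--Cantelli lemma. Thus $Y_t\in H$ in all our theorems.

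Under Assumption \ref{a2} we write $\eps=\xi_0(\theta_0)$, so that $\eps_{(j,a)}=e_{j,a}$, and we omit $\theta_0$ from $\tE$, $\tC$, $\alpha$ and $\beta$. Under the reweighted law the $\eps_k$ are independent and non-degenerate, and they have moments of all orders. We put
\[
G^\omega_a=w\,(f_a-\alpha_a)(h_a-\beta_a),\qquad G^\omega=(G^\omega_1,\dots,G^\omega_d).
\]
Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] Replacing $\varphi_a$ by $\varphi_a+\pi$ changes the sign of $G_a^\omega$ and of the $a$th term in \eqref{Psi}, and leaves the other components and terms unchanged.
\item[(F2)] Let $\mu_1,\mu_2$ be finite complex measures on $\R$. If $\int f\,d\mu_1+\int f'\,d\mu_2=0$ for all $f=\Phi(u-\cdot)$, then the same holds for all $f(x)=e^{\ii\tau x}$.
\end{itemize}
To see (F2), differentiate in $u$, integrate against $e^{\ii\tau u}du$, and use $\int\Phi'(u-x)e^{\ii\tau u}du=e^{-\tau^2/2}e^{\ii\tau x}$.

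\subsection{Proof of Theorem \ref{t1}}

We need six lemmas. Call a function on $\cS$ \emph{regular} if it is continuous, and real analytic in every finite set of coordinates when the others are fixed.

\begin{lemma}\label{lsm}
Let Assumption \ref{a1} hold and $Y_0\in H$ almost surely. Let $V$ be one of the functions $w$, $wf_a$, $wh_a$, $wf_ah_a$.

(i) $V$ is bounded and Lipschitz on $H$, uniformly for $\omega$ in bounded sets.

(ii) The first and second derivatives of $\theta\mapsto V(\Pi(\theta)y)$ are bounded, uniformly for $y\in H$ and $\theta$ in compact subsets of $U$.

(iii) For every bounded random variable $X$, the function $\E[V(\xi_0(\theta))X]$ is continuous on $U\times\cS$ and real analytic in $\theta$. This function and its gradient in $\theta$ are regular in $\omega$. The same holds for $\alpha$, $\beta$ and $\Psi$.
\end{lemma}

\begin{proof}
The gradient of $V$ at $x$ has norm at most $(1+\|s\|+\|x\|)w(x)$, which gives (i).

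Fix $\theta_1\in U$ and put $x=\Pi(\theta_1)y$. By Cauchy's formula on a slightly larger annulus, the coefficients $\Pi_j(\theta)$ are holomorphic and $O(r_1^{|j|})$ on a complex neighbourhood of $\theta_1$, for some $r_1<r$. So $\Pi(\theta)$ is holomorphic in operator norm. On a smaller neighbourhood, which does not depend on $y$, the vector $\zeta=\Pi(\theta)y$ satisfies $\|\zeta-x\|\le\|x\|/5$. Hence
\[
\mathrm{Re}\sum_k\lambda_k\zeta_k^2\ge\big(1-\tfrac25-\tfrac1{25}\big)\|x\|^2\ge\tfrac12\|x\|^2 .
\]
The functions $\Phi$ and $\cos$ are entire, with $|\Phi(z)|\le e^{(\mathrm{Im}\,z)^2/2}$ and $|\cos z|\le e^{|\mathrm{Im}\,z|}$. Let finitely many coordinates of $\omega$ also vary in complex discs of radius one. The holomorphic extension of $V(\Pi(\theta)y)$ is then bounded in modulus by
\[
\exp\big\{-\tfrac14\|x\|^2+\tfrac1{25}\|x\|^2+C(1+\|x\|)\big\}.
\]
This is bounded uniformly in $y$ and locally uniformly in $\omega$. Cauchy's estimates give (ii). Dominated convergence gives (iii), since $\alpha$, $\beta$ and $\Psi$ are rational functions of such expectations with denominator $\E w(\xi_0(\theta))>0$.
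\end{proof}

The next lemma replaces the martingale property. For $F\in L^2(\eps)$ let $\Delta_kF=F-\E[F\mid\eps_l,\,l\ne k]$. The $\Delta_k$ are commuting orthogonal projections. Let $\D$ be the space of all $G=(G_1,\dots,G_d)$ with components in $L^2(\eps)$ such that
\[
\Delta_aG_a=G_a\quad(a=1,\dots,d),\qquad |G|_\D^2:=\sum_{a=1}^d\sum_{k\in\K}\|\Delta_kG_a\|_2^2<\infty .
\]
We write $G_{(t,a)}=G_a(\xi_t(\theta_0))$ and $G(t)=\sum_aG_{(t,a)}$. Part (i) below is a discrete form of the covariance identity for divergences [see Decreusefond and Halconruy (2019)].

\begin{lemma}\label{lD}
Let Assumptions \ref{a1} and \ref{a2} hold.

(i) For $G,G^*\in\D$ we have $\sum_t|\E G(0)G^*(t)|\le|G|_\D|G^*|_\D$. In particular $\langle G,G^*\rangle:=\sum_t\E G(0)G^*(t)$ is a positive semidefinite form, and $\|\sum_{t=1}^nG(t)\|_2\le\sqrt n\,|G|_\D$.

(ii) If $G\in\D$ is bounded and $b,N\to\infty$, then
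\[
\frac1{\sqrt n}\sum_{t=1}^nG(t)\dlim\mathcal N(0,\langle G,G\rangle),\qquad
\frac1N\sum_{q=1}^N\Big(\frac1{\sqrt b}\sum_{t=(q-1)b+1}^{qb}G(t)\Big)^2\plim\langle G,G\rangle .
\]

(iii) The tuples $G^\omega$ and $(w(f_a-\alpha_a))_{a\le d}$ belong to $\D$, and $\omega\mapsto G^\omega$ is continuous in $|\cdot|_\D$.
\end{lemma}

\begin{proof}
(i) Since $G_k=\Delta_kG_k$ and $G^*_l=\Delta_lG^*_l$, and the projections commute,
\[
\E[G_kG_l^*]=\E[(\Delta_lG_k)(\Delta_kG^*_l)]\qquad(k,l\in\K).
\]
Take absolute values and sum over $k\in\{1,\dots,d\}$ and $l\in\K$. The Cauchy--Schwarz inequality and stationarity give the bound.

(ii) Let $G^K$ be the conditional expectation of $G$ given $e_{-K},\dots,e_K$. This operation commutes with every $\Delta_k$. Hence $G^K\in\D$, $|G^K|_\D\le|G|_\D$, and $|G-G^K|_\D\to0$ by dominated convergence.

The sequence $G^K(t)$ is bounded, centred and $2K$-dependent, so it satisfies the central limit theorem [Hoeffding and Robbins (1948)]. For $b>2K$ its squared normalized block sums are $1$-dependent with bounded variances, and their means tend to $\langle G^K,G^K\rangle$. Thus both assertions hold for $G^K$. By (i), replacing $G$ by $G^K$ changes the first statistic by at most $|G-G^K|_\D$ in $L^2$, and the second by at most $2|G|_\D|G-G^K|_\D$ in $L^1$. Now let $K\to\infty$.

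(iii) The centring conditions follow from the product form of $w$ and the definition of $\alpha_a$. Let $F$ be bounded and Lipschitz on $H$, and let $\eps_k^*$ be an independent copy of $\eps_k$. Then
\begin{equation}\label{ES}
\|\Delta_kF(\eps)\|_2^2\le C\,\E\min\{1,\lambda_k(\eps_k-\eps_k^*)^2\}.
\end{equation}
The right-hand side is summable over $k$, because $\sum_j\min\{1,r^{2|j|}x^2\}\le C(1+\log^+|x|)$. Lemma \ref{lsm} and dominated convergence complete the proof.
\end{proof}

\begin{lemma}\label{l01}
(i) If $F$ is regular and $F\not\equiv0$, then $F(\omega_1)\ne0$ almost surely.

(ii) Let $F:\cS\to\R^j$ have regular components, and suppose that $c'F\not\equiv0$ for every $c\ne0$. Then $F(\omega_1),\dots,F(\omega_j)$ are almost surely linearly independent.
\end{lemma}

\begin{proof}
A non-zero real analytic function on $\R^K$ vanishes only on a null set. Enumerate the coordinates of $\omega_1$. By Fubini's theorem, $\{F(\omega_1)=0\}$ coincides almost surely with the event that $F$ vanishes identically in the first $K$ coordinates. It is therefore independent of these coordinates for every $K$, and has probability zero or one. The value one is excluded, since $F$ is continuous and the law of $\omega_1$ has full support in $\cS$.

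For (ii), condition on $\omega_1,\dots,\omega_{\nu-1}$, where $\nu\le j$. Choose $c\ne0$ orthogonal to their images and apply (i) to $c'F$.
\end{proof}

The following auxiliary fact is a version of the Darmois--Skitovich theorem. We prove it by the classical method of finite differences [see Kagan, Linnik and Rao (1973)].

\begin{lemma}\label{lDS}
Under Assumptions \ref{a1} and \ref{a2}, the coordinates of $\xi=\xi_0(\theta)$ are independent if and only if $R=\Pi(\theta)\Pi(\theta_0)^{-1}$ is trivial.
\end{lemma}

\begin{proof}
We have $\xi=R\eps$. Suppose that its coordinates are independent and that $R_{lk}R_{l'k}\ne0$ for some $k$ and $l\ne l'$. For real $\tau_1,\tau_2,\tau_3$, the variable $\tau_1\xi_l+\tau_2\xi_{l'}+\tau_3\eps_k$ is an almost surely convergent series in the coordinates of $\eps$. Since $\eps=R^{-1}\xi$, it is also such a series in the coordinates of $\xi$. For small $\tau_1,\tau_2,\tau_3$ this gives two convergent expansions of
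\[
\log\big|\E\exp\{\ii(\tau_1\xi_l+\tau_2\xi_{l'}+\tau_3\eps_k)\}\big| .
\]
In the expansion over $\xi$, no term depends on all three variables. In the expansion over $\eps$, the only such term is $\psi(\tau_1R_{lk}+\tau_2R_{l'k}+\tau_3)$, where $\psi(\tau)=\log|\E e^{\ii\tau\eps_k}|$. Taking the mixed third difference at the origin, we obtain for all small $x,y,z$
\[
\psi(x+y+z)-\psi(x+y)-\psi(x+z)-\psi(y+z)+\psi(x)+\psi(y)+\psi(z)=0 .
\]
The function $\psi$ is even, so $z=-y$ yields $\psi(x+y)+\psi(x-y)=2\psi(x)+2\psi(y)$. By continuity $\psi(x)=-cx^2$ near zero. Thus $\eps_k-\eps_k^*$ has the moments of a normal law and is normal. By Cram\'er's decomposition theorem, $\eps_k$ is normal. As $R$ has no zero column, independence implies (a).

Under (a), $\xi$ is the sum of an array with independent coordinates and an independent Gaussian array. Dividing finite-dimensional characteristic functions near the origin, we see that the coordinates of $\xi$ are independent only if those of the Gaussian array are uncorrelated. The converse is clear, and this condition is (b).
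\end{proof}

\begin{lemma}\label{lglob}
Let Assumption \ref{a1} hold, let $(y_t)$ be stationary with $Y_0\in H$, and let $m\ge p+1$. For almost every design, the zero set of $\Psi$ in $U$ equals
\[
\mathcal Z=\{\theta\in U:\ \text{the coordinates of $\xi_0(\theta)$ are independent}\}.
\]
\end{lemma}

\begin{proof}
If $\theta\in\mathcal Z$, then $\Psi(\theta,\cdot)\equiv0$. Conversely, let $\Psi(\theta,\cdot)\equiv0$. By (F1), $\tC_\theta(f_a,h_a)=0$ for all $a$ and $\omega$. By (F2) and the uniqueness theorem for characteristic functions, the coordinate $a$ is independent of all the others under the reweighted law. The same is true under the original law, since $1/w$ factorizes. By stationarity every coordinate is independent of all the others, so $\theta\in\mathcal Z$. It follows that $U\setminus\mathcal Z$ is open. By Lemma \ref{l01}, $\Psi(\theta,\omega_1)\ne0$ almost surely for each fixed $\theta\in U\setminus\mathcal Z$.

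We show by induction on $j$ that, for every connected analytic submanifold $\mathcal M\subset U\setminus\mathcal Z$ of dimension $j$,
\begin{equation}\label{ind}
\mathbb P\{\Psi(\cdot,\omega_1),\dots,\Psi(\cdot,\omega_{j+1})\text{ have a common zero in }\mathcal M\}=0 .
\end{equation}
The event is measurable because $\mathcal M$ is $\sigma$-compact and $\Psi$ is continuous. The case $j=0$ has just been proved.

Let $j\ge1$. For almost every $\omega_1$, the analytic function $\Psi(\cdot,\omega_1)$ is non-zero at a given point of $\mathcal M$. Then all its zeros on $\mathcal M$ have finite order. In local coordinates, each zero is therefore a point at which some partial derivative (possibly of order zero) vanishes and has non-zero gradient. By the implicit function theorem, the zero set is covered by countably many connected analytic submanifolds of $\mathcal M$ of dimension $j-1$. Apply the induction hypothesis to each of them, with $\omega_2,\dots,\omega_{j+1}$. Fubini's theorem gives \eqref{ind}.

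The lemma follows by applying \eqref{ind} to the countably many components of $U\setminus\mathcal Z$.
\end{proof}

\begin{lemma}\label{ljac}
Under Assumptions \ref{a1} and \ref{a2}, with $\partial_l=\partial/\partial x_l$,
\begin{equation}\label{der}
\partial_v\Psi(\theta_0,\omega)=\sum_{a=1}^d\sum_{k,l\in\K}B^v_{lk}\,\E[\eps_k\,\partial_lG^\omega_a(\eps)],
\end{equation}
and the series converges absolutely. If \eqref{der} vanishes for all $\omega$, then $B^v$ is infinitesimally trivial.
\end{lemma}

\begin{proof}
Write $B=B^v$. The derivatives of $\E g(\eps;\omega,\alpha,\beta)$ with respect to $\alpha$ and $\beta$ vanish at the true centres, and $\partial_v\xi_0(\theta_0)=B\eps$. Moreover,
\[
|\partial_lG_a^\omega(x)|\le Cw(x)\lambda_l(1+|x_l|+|s_l|),
\]
and the matrix $(|B_{lk}|)$ is a bounded operator on $H$. Hence
\[
\sum_{k,l}|B_{lk}x_k\partial_lG_a^\omega(x)|\le Cw(x)\|x\|(1+\|x\|)\le C.
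\]
Together with Lemma \ref{lsm}(ii), this proves \eqref{der}.

Suppose that \eqref{der} vanishes identically. By (F1), so does its $a$th term for each $a$. Let $s$ be supported at a single index $k\ne a$. Then $f_a(x)=f(x_a)$ and $h_a(x)=h(x_k)$ are functions of one variable each. The factors $f(\eps_a)-\alpha_a$ and $h(\eps_k)-\beta_a$ have reweighted mean zero. By independence, only the two terms whose indices are $a$ and $k$ remain, and we obtain
\begin{equation}\label{pair}
B_{ak}P_a(f)Q_k(h)+B_{ka}Q_a(f)P_k(h)=0,
\end{equation}
where
\[
Q_k(h)=\tE[(\eps_k-\tE\eps_k)h(\eps_k)],\qquad P_k(h)=\tE h'(\eps_k)-\lambda_kQ_k(h).
\]
By (F2) and linearity, \eqref{pair} holds whenever $f$ and $h$ are exponentials of the form $e^{\ii\tau x}$. We now regard $P_k$ and $Q_k$ as functions of $\tau$.

Let $\chi$, $\mu$ and $\varsigma^2>0$ be the characteristic function, mean and variance of $\eps_k$ under the reweighted law. Then
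\[
Q_k=-\ii\chi'-\mu\chi,\qquad P_k+\lambda_kQ_k=\ii\tau\chi,\qquad Q_k'(0)=\ii\varsigma^2\ne0 .
\]
Suppose that $P_k=cQ_k$ for a constant $c$. Differentiation at zero gives $c+\lambda_k=\varsigma^{-2}$, and then $\chi'=(\ii\mu-\varsigma^2\tau)\chi$. So the reweighted law is $\mathcal N(\mu,\varsigma^2)$, and $\eps_k$ has a density proportional to $\exp(-cx^2/2+\mu x/\varsigma^2)$. This forces $c>0$, and $\eps_k$ is Gaussian. Conversely, if $\eps_k$ is Gaussian with variance $\sigma_k^2$, then $P_k=Q_k/\sigma_k^2$.

Thus $P_k$ and $Q_k$ never vanish identically, and they are linearly independent if $\eps_k$ is non-Gaussian. If $\eps_a$ or $\eps_k$ is non-Gaussian, \eqref{pair} therefore gives $B_{ak}=B_{ka}=0$. If both are Gaussian, it gives $B_{ak}\sigma_k^2+\sigma_a^2B_{ka}=0$. These relations imply (a$'$) and (b$'$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion follows from Lemmas \ref{lDS} and \ref{lglob} and Assumption \ref{a3}(i). The second follows from Lemmas \ref{l01}(ii) and \ref{ljac} and Assumption \ref{a3}(ii).

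The matrix $\Omega$ is the Gram matrix of $G^{\omega_1},\dots,G^{\omega_m}$ for the form $\langle\cdot,\cdot\rangle$. Put $\zeta_t=\arctan e_{t,1}-\E\arctan e_{t,1}$ and $X^j=(\zeta_0\zeta_j,0,\dots,0)\in\D$ for $j=1,\dots,m$. Since $G_a^\omega$ is orthogonal to all variables that do not depend on $\eps_a$,
\[
F_j(\omega):=\langle G^\omega,X^j\rangle=\E[G_1^\omega\zeta_0(\zeta_j+\zeta_{-j})].
\]
These functions are regular by Lemma \ref{lsm}, and
\[
\sum_jc_jF_j(\omega)=\E w(\eps)\ \tC(f_1,\zeta_0)\ \tC\Big(h_1,\sum_jc_j(\zeta_j+\zeta_{-j})\Big).
\]
The first covariance is negative, because $f_1$ is strictly decreasing and $\zeta_0$ is strictly increasing in $e_{0,1}$. If $c\ne0$, the sum in the second covariance is not constant. By uniqueness of Fourier transforms, this covariance is then non-zero for some $(\varphi,s)$. Lemma \ref{l01}(ii) shows that the matrix $(F_j(\omega_\nu))_{j,\nu\le m}$ is almost surely invertible.

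If now $\gamma'\Omega\gamma=0$, the Cauchy--Schwarz inequality gives $\sum_\nu\gamma_\nu F_j(\omega_\nu)=0$ for all $j$. Hence $\gamma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Fix a design for which the conclusions of Theorem \ref{t1} hold, and put
\[
\hat g(\theta)=\frac1n\sum_{t=1}^n\hat g_t(\theta),\qquad
\hat\Omega(\theta)=\frac bN\sum_{q=1}^NT_q(\theta)T_q(\theta)',\qquad
Z_n=\frac1{\sqrt n}\sum_{t=1}^ng_t .
\]
By Lemma \ref{lD} and the Cram\'er--Wold device, $Z_n\dlim\mathcal N(0,\Omega)$.

\begin{lemma}\label{lsam}
Uniformly in $\theta\in\Theta$,
\begin{align}
\hat g(\theta)&=\Psi(\theta)+n^{-1/2}Z_n+o_p(n^{-1/2}+|\theta-\theta_0|),\label{e1}\\
\mathrm{tr}\,\hat\Omega(\theta)&=O_p(1+b|\theta-\theta_0|^2).\label{e2}
\end{align}
Moreover, $\hat\Omega(\theta_0+v/\sqrt n)\plim\Omega$ uniformly for $v$ in bounded sets.
\end{lemma}

\begin{proof}
Let $O_t$ be the projection of $H$ onto the coordinates $(j,a)$ with $t+j\notin\{1,\dots,n\}$. Then
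\[
\xi_t(\theta)-\hat\xi_t(\theta)=O_t\xi_t(\theta)+(I-O_t)\Pi(\theta)O_tY_t.
\]
We have $\|O_tY_t\|\le r^t\|Y_0\|+r^{n+1-t}\|Y_{n+1}\|$, and likewise for $\xi_t(\theta)$. Hence, uniformly in $1\le t\le n$,
\begin{equation}\label{init}
\sup_{\theta\in\Theta}\|\xi_t(\theta)-\hat\xi_t(\theta)\|=O_p(\delta_t),\qquad\delta_t=r^t+r^{n+1-t}.
\end{equation}

Collect the functions $V$ of Lemma \ref{lsm}, for all $a$ and all design points, in one vector. Let $\hat V(\theta)$ and $\bar V(\theta)$ be its sample means along $\hat\xi_t(\theta)$ and $\xi_t(\theta)$. Then $\hat g=\Gamma(\hat V)$ and $\Psi=\Gamma(\E\bar V)$, where the components of $\Gamma$ have the form
\[
\sum_a\big(V_{wf_ah_a}-V_{wf_a}V_{wh_a}/V_w\big).
\]
By \eqref{init} and Lemma \ref{lsm}(i), $\sup_\Theta|\hat V-\bar V|=O_p(1/n)$. By the ergodic theorem and Lemma \ref{lsm}(ii), $\bar V$ and its first derivatives converge to their expectations, uniformly on compact subsets of $U$. The limit of the denominator is bounded away from zero on $\Theta$. Therefore
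\begin{equation}\label{ulln}
\sup_\Theta|\hat g-\Psi|\plim0 .
\end{equation}
Using the mean value theorem in a ball around $\theta_0$, and \eqref{ulln} outside this ball, we also get
\[
\hat g(\theta)=\Psi(\theta)+\hat g(\theta_0)+o_p(|\theta-\theta_0|)+O_p(1/n).
\]
At $\theta_0$ we have $\hat\beta_a-\beta_a=o_p(1)$. Lemma \ref{lD}, applied to $w(f_a-\alpha_a)$, gives $\hat\alpha_a-\alpha_a=O_p(n^{-1/2})$. Componentwise,
\[
\hat g(\theta_0)=n^{-1/2}Z_n-\hat V_w(\theta_0)\sum_a(\hat\alpha_a-\alpha_a)(\hat\beta_a-\beta_a)+O_p(1/n),
\]
and \eqref{e1} follows.

Similarly, componentwise and uniformly in $t$,
\[
\hat g_t(\theta_0)=g_t-\sum_a(\hat\beta_a-\beta_a)\{w(f_a-\alpha_a)\}(\xi_t(\theta_0))+O_p(n^{-1/2}+\delta_t).
\]
Sum over the $q$th block and divide by $\sqrt b$. By Lemma \ref{lD}(i), the contribution of the second term has mean square $o_p(1)$ over $q$. That of the third is uniformly $O_p(\sqrt{b/n}+b^{-1/2})$. Hence $\hat\Omega(\theta_0)\plim\Omega$ by Lemma \ref{lD}(ii) and polarization.

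Finally, Lemma \ref{lsm} and \eqref{init} give $|\hat g_t(\theta)-\hat g_t(\theta_0)|=O_p(|\theta-\theta_0|+n^{-1}+\delta_t)$, uniformly in $t$ and $\theta$. Thus
\[
\max_q\sqrt b\,|T_q(\theta)-T_q(\theta_0)|=O_p(\sqrt b\,|\theta-\theta_0|+b^{-1/2}),
\]
which implies the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The $T_q(\theta)$ are bounded by a constant. Put $\eta=b\gamma/\sqrt n$ in \eqref{dual}. Since $b=o(\sqrt n)$, we have $\max_q|\eta'T_q(\theta)|\to0$ uniformly for $\theta\in\Theta$ and bounded $\gamma$. With the same uniformity,
\begin{equation}\label{tay}
2\sum_q\log\{1+\eta'T_q(\theta)\}=2\sqrt n\,\gamma'\hat g(\theta)-\{1+o(1)\}\gamma'\hat\Omega(\theta)\gamma .
\end{equation}
Taking for $\gamma$ a unit vector in the direction of $\hat g(\theta)$, we obtain for large $n$
\begin{equation}\label{low}
\ell_n(\theta)\ge2\sqrt n\,|\hat g(\theta)|-2\,\mathrm{tr}\,\hat\Omega(\theta)\qquad(\theta\in\Theta).
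\end{equation}
By Theorem \ref{t1} and compactness, $|\Psi(\theta)|\ge c|\theta-\theta_0|$ on $\Theta$ for some $c>0$. Insert \eqref{e1} and \eqref{e2} in \eqref{low}, and note that $b|\theta-\theta_0|=o(\sqrt n)$ uniformly. With probability tending to one,
\begin{equation}\label{rate}
\ell_n(\theta)\ge c\sqrt n\,|\theta-\theta_0|-O_p(1)\qquad\text{uniformly in }\theta\in\Theta .
\end{equation}

Next let $\theta=\theta_0+v/\sqrt n$. By Lemma \ref{lsam}, the right-hand side of \eqref{tay} equals $2\gamma'(Z_n+Jv)-\gamma'\Omega\gamma+o_p(1)$, uniformly for bounded $v$ and $\gamma$. The left-hand side is concave in $\gamma$ and vanishes at zero. With probability arbitrarily close to one it is negative on a sufficiently large sphere, so its supremum is attained inside that sphere. Hence, uniformly for bounded $v$,
\begin{equation}\label{quad}
\ell_n(\theta_0+v/\sqrt n)=|\Omega^{-1/2}(Z_n+Jv)|^2+o_p(1).
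\end{equation}

In particular $\ell_n(\theta_0)=O_p(1)$. By \eqref{rate}, both $\hat\theta_n$ and the restricted minimizer in \eqref{wilks} are $\sqrt n$-consistent. The quadratic function in \eqref{quad} has a fixed positive definite Hessian, so
\[
\sqrt n(\hat\theta_n-\theta_0)=-(J'\Omega^{-1}J)^{-1}J'\Omega^{-1}Z_n+o_p(1).
\]
Up to $o_p(1)$, the minimum $\ell_n(\hat\theta_n)$ is the squared distance from $\Omega^{-1/2}Z_n$ to the $p$-dimensional space $\Omega^{-1/2}J\R^p$. By the implicit function theorem, the restricted minimum is, up to $o_p(1)$, the squared distance to its subspace $\Omega^{-1/2}J\ker\{\partial\kappa(\theta_0)/\partial\theta'\}$, which has dimension $p-p_0$. Since $\Omega^{-1/2}Z_n$ is asymptotically standard normal, all three limits follow.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

By Lemma \ref{lglob} and compactness, $c:=\inf_\Theta|\Psi|>0$ for almost every design. The derivations of \eqref{ulln} and \eqref{low} use only that $(y_t)$ is stationary and ergodic with $Y_0\in H$. Since the $T_q$ are bounded, $\mathrm{tr}\,\hat\Omega(\theta)\le Cb$. Therefore
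\[
\ell_n(\hat\theta_n)\ge2\sqrt n\{c-o_p(1)\}-Cb\plim\infty ,
\]
because $b=o(\sqrt n)$. \qed

\subsection{Proof of Theorem \ref{t4}}

We show that the efficient score lies in the closed span of the moment functions. This criterion for efficiency is standard [see Carrasco and Florens (2014)]. Let $\rho_k$ be minus the logarithmic derivative of the density of $\eps_k$, evaluated at $\eps_k$, and let $\bar\eps_k=\eps_k-\E\eps_k$. Then $\E\rho_k=0$ and $\E\rho_k\bar\eps_k=1$. Fix $v$ and define
\[
S_a=\rho_a\sum_{k\ne a}B^v_{ak}\bar\eps_k\qquad(a=1,\dots,d).
\]
These series converge in $|\cdot|_\D$, because $\sum_k|B^v_{ak}|<\infty$. For $a\ne k$ and $l\ne k'$, the products $\rho_a\bar\eps_k$ and $\rho_l\bar\eps_{k'}$ are orthogonal unless $\{a,k\}=\{l,k'\}$. Hence $\langle S,S\rangle=v'\mathcal Iv$.

In \eqref{der} the terms with $k=l$ vanish, since one of the two centred factors of $G_a^\omega$ does not involve $\eps_l$. For the same reason $\E[\rho_lG_a^\omega]=0$. For $k\ne l$, integration by parts then gives $\E[\eps_k\partial_lG_a^\omega]=\E[\bar\eps_k\rho_lG_a^\omega]$. Consequently
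\[
\partial_v\Psi(\theta_0,\omega)=\langle G^\omega,S\rangle .
\]
Thus $v'J'\Omega^{-1}Jv$ is the squared length of the projection of $S$ onto the span of $G^{\omega_1},\dots,G^{\omega_m}$, with respect to $\langle\cdot,\cdot\rangle$. By Lemma \ref{lD}(i), it remains to show that $S$ belongs to the $|\cdot|_\D$-closed span $\mathcal V$ of all the $G^{\omega_\nu}$.

Almost every infinite design is dense in $\cS$. By Lemma \ref{lD}(iii), $\mathcal V$ then contains every $G^\omega$. Fix $a$, and identify a function with the tuple that has this function in position $a$ and zeros elsewhere. By (F1), $\mathcal V$ contains every $G_a^\omega$. It suffices to prove that $X=\rho_a\bar\eps_k\in\mathcal V$ for each $k\ne a$.

Choose $K$ such that $k\in\K_K:=\{(j,a'):|j|\le K\}$. Factorize $w=w^{(1)}w^{(2)}w^{(3)}$ according to the index sets $\{a\}$, $\K_K\setminus\{a\}$ and $\K\setminus\K_K$. The functions $w^{(1)}(f_a-\alpha_a)$, $u\in\R$, span a dense subspace of the centred square integrable functions of $\eps_a$. Indeed, a function orthogonal to all of them has reweighted covariance zero with every $f_a$, and is constant by (F2). Likewise, by uniqueness of Fourier transforms, the functions $w^{(2)}(h_a-\beta_a)$ with $s$ supported in $\K_K\setminus\{a\}$ span a dense subspace of the centred square integrable functions of these coordinates. So $X$ is an $L^2$ limit of linear combinations of products of the two kinds.

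For a function $F$ of the coordinates in $\K_K$ with $\Delta_aF=F$, independence and \eqref{ES} give $|Fw^{(3)}|_\D\le C_K\|F\|_2$. Hence $Xw^{(3)}\in\mathcal V$. Finally,
\[
|X-Xw^{(3)}|_\D^2=\|X\|_2^2\Big\{2\|1-w^{(3)}\|_2^2+\sum_{l\notin\K_K}\|\Delta_lw^{(3)}\|_2^2\Big\}.
\]
As $K\to\infty$, the first term tends to zero by dominated convergence. The second tends to zero by \eqref{ES}, since $w^{(3)}$ is bounded by one and has Lipschitz constant at most one. Thus $X\in\mathcal V$. \qed

\subsection{Proof of Corollary \ref{c1}}

Suppose that $R=\Pi(\theta)\Pi(\theta_0)^{-1}$ is trivial. It is analytic at zero, and $R(0)=M(0;\theta)^{-1}M(0;\theta_0)$ is invertible. So the monomials in (a) are constants. If there is a Gaussian shock, (b) shows that its column has a single non-zero entry, of constant modulus on the unit circle. This entry is a constant multiple of $\det R$. By (N3) it has no zeros or poles in the closed unit disc, and it is constant by the maximum principle. Hence $R$ is a constant scaled permutation matrix. Now (N1) gives $R=I$, and (N2) gives $\theta=\theta_0$.

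Suppose next that $B^v$ is infinitesimally trivial. As there is at most one Gaussian shock, (a$'$) and (b$'$) show that $B^v$ is diagonal. Its non-Gaussian entries are constant. A Gaussian entry is analytic in the closed unit disc and has constant real part on the circle, so it is constant too. At $z=0$ we have $\partial_vM(0;\theta_0)=-M(0;\theta_0)B^v$, and comparison of the diagonals gives $B^v=0$. Therefore $\partial_vA=(\partial_vM)\Pi$ at $\theta_0$. Since $A$ and $M$ are affine in $\theta$, it follows that $\Pi(\cdot\,;\theta_0+\tau v)=\Pi(\cdot\,;\theta_0)$ for small $\tau$. By (N2), $v=0$. \qed

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Akashi, F., Dette, H. and Liu, Y. (2016). Change point detection in autoregressive models with no moment assumptions. arXiv:1612.01520.
\item Anderson, J., Goyal, N., Nandi, A. and Rademacher, L. (2015). Heavy-tailed independent component analysis. \emph{Proc.\ 56th IEEE FOCS}.
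\item Andrews, B., Calder, M. and Davis, R.~A. (2009). Maximum likelihood estimation for $\alpha$-stable autoregressive processes. \emph{Ann.\ Statist.} 37.
\item Bierens, H.~J. (1990). A consistent conditional moment test of functional form. \emph{Econometrica} 58.
\item Breidt, F.~J., Davis, R.~A., Lii, K.-S. and Rosenblatt, M. (1991). Maximum likelihood estimation for noncausal autoregressive processes. \emph{J.\ Multivariate Anal.} 36.
\item Brockwell, P.~J. and Lindner, A. (2010). Strictly stationary solutions of autoregressive moving average equations. \emph{Biometrika} 97.
\item Carrasco, M. and Florens, J.-P. (2014). On the asymptotic efficiency of GMM. \emph{Econometric Theory} 30.
\item Chan, K.-S., Ho, L.-H. and Tong, H. (2006). A note on time-reversibility of multivariate linear processes. \emph{Biometrika} 93.
\item Chen, A. and Bickel, P.~J. (2005). Consistent independent component analysis and prewhitening. \emph{IEEE Trans.\ Signal Process.} 53.
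\item Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Processing} 36.
\item Davis, R.~A. and Ng, S. (2022). Time series estimation of the dynamic effects of disaster-type shocks. arXiv:2107.06663.
\item Decreusefond, L. and Halconruy, H. (2019). Malliavin and Dirichlet structures for independent random variables. \emph{Stochastic Process.\ Appl.} 129.
\item Funovits, B. (2019). Identification and estimation of SVARMA models with independent and non-Gaussian inputs. arXiv:1910.04087.
\item Goto, Y. and Bernard, G. (2026). Parametric generalized spectrum for heavy-tailed time series. arXiv:2603.28112.
\item Gouri\'eroux, C. and Jasiak, J. (2021). Generalized covariance estimator. arXiv:2107.06979.
\item Gouri\'eroux, C., Monfort, A. and Renne, J.-P. (2020). Identification and estimation in non-fundamental structural VARMA models. \emph{Rev.\ Econ.\ Stud.} 87.
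\item Gouri\'eroux, C. and Zako\"ian, J.-M. (2017). Local explosion modelling by non-causal process. \emph{J.\ R.\ Stat.\ Soc.\ B} 79.
\item Hoeffding, W. and Robbins, H. (1948). The central limit theorem for dependent random variables. \emph{Duke Math.\ J.} 15.
\item Kagan, A.~M., Linnik, Yu.~V. and Rao, C.~R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.
\item Kitamura, Y. (1997). Empirical likelihood methods with weakly dependent processes. \emph{Ann.\ Statist.} 25.
\item Lanne, M., Meitz, M. and Saikkonen, P. (2017). Identification and estimation of non-Gaussian structural vector autoregressions. \emph{J.\ Econometrics} 196.
\item Lii, K.-S. and Rosenblatt, M. (1982). Deconvolution and estimation of transfer function phase and coefficients for nongaussian linear processes. \emph{Ann.\ Statist.} 10.
\item Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. \emph{J.\ R.\ Stat.\ Soc.\ B} 67.
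\item Owen, A.~B. (2001). \emph{Empirical Likelihood}. Chapman \& Hall/CRC.
\item Pan, J., Wang, H. and Yao, Q. (2007). Weighted least absolute deviations estimation for ARMA models with infinite variance. \emph{Econometric Theory} 23.
\item Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. \emph{Ann.\ Statist.} 22.
\item Sontag, E.~D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J.\ Nonlinear Sci.} 12.
\item Velasco, C. (2020). Identification and estimation of structural VARMA models using higher order dynamics. arXiv:2009.04428.
\item Velasco, C. (2022). Estimation of time series models using residuals dependence measures. \emph{Ann.\ Statist.} 50, 3039--3063.
\end{list}
\end{small}
\end{document}
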